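\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\U}{{\mathrm U}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Smin}{S_{\min}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Matrix geometries and two-letter additivity for random quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The product of a quantum channel with its complex conjugate is treated as a matrix geometry, the two channels acting on matrices from the left and from the right. For the random unitary channels used by Hastings to disprove additivity, with a sufficiently large fixed number $d$ of unitaries, the minimum output entropy of $r$ such pairs is shown to converge to $r\,(2\log d-d^{-1}\log d)$ as the size of the matrices grows, for every $r$. The minimum is taken over all inputs, and the optimal ones are asymptotically products of Bell states. This proves Hastings' two-letter additivity conjecture for these channels in the limit of large matrices.
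\end{abstract}

\section{Introduction}

A basic question about a noisy quantum system is how much of the noise can be avoided by a good choice of input. For a quantum channel $\Phi$ this is measured by the minimum output entropy $\Smin(\Phi)$, the least von Neumann entropy of an output state. When two channels are used side by side the input can be entangled. Whether this ever helps is equivalent to the corresponding question for the transmission of classical information \cite{Shor}.

Hastings showed that it does help \cite{Hastings}. His channel $\Phi$ applies one of $d$ random $N\times N$ unitary matrices, with $1\ll d\ll N$, and following Hayden and Winter \cite{HW} it is paired with its complex conjugate $\overline\Phi$. Product inputs give an entropy of at least $2\log d-O(1/d)$, whereas the maximally entangled state, or Bell state, gives at most
\begin{equation}\label{eq:hd}
h_d=2\log d-\frac{\log d}{d}.
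\end{equation}
In the same paper Hastings conjectured that entanglement between more than two inputs brings no further gain for a conjugate pair,
\begin{equation}\label{eq:conj}
\Smin\bigl((\Phi\otimes\overline\Phi)^{\otimes r}\bigr)=r\,\Smin(\Phi\otimes\overline\Phi).
\end{equation}
This is called two-letter additivity.

Neither side of \eqref{eq:conj} appears to have been determined for Hastings' own example, the difficulty being that the best input may depend on the unitaries. For $r=1$, Collins, Fukuda and Nechita \cite{CFN} showed that the Bell state is optimal within a class of `well-behaved' inputs chosen independently of the channel. Fukuda and Nechita \cite{FN} obtained the analogous statement for each fixed $r$ as $N\to\infty$, using the related model in which the channel comes from one random isometry. Lower bounds valid for all inputs have been obtained from Haagerup's inequality, by Collins \cite{Collins} for one channel, by Collins and Youn \cite{CY} for tensor powers in infinite dimensions, and by Wang \cite{Wang} for finite-dimensional models of these powers. In those arguments the conjugate pair is only bounded from above, with the Bell state as a test input.

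The result proved here is that, for large fixed $d$ and every fixed $r$, both sides of \eqref{eq:conj} converge almost surely to $rh_d$ as $N\to\infty$. No restriction is placed on the inputs. Moreover, an input attains this value asymptotically only if it approaches one of the $r!$ products of Bell states. The precise statement is theorem \ref{thm:main}.

The setting resembles that of Barrett's work on matrix geometries \cite{Barrett}. There the Hilbert space is built from matrices, an algebra acts on it from both sides, and the two actions are exchanged by Hermitian conjugation. A Frobenius form gives two commuting averaging projections, which split a Dirac operator into a left part and a right part. A conjugate pair of channels has this two-sided structure, as explained in \S\ref{sec:conj}. Its output does not split exactly, but the same projections isolate the term that prevents it from doing so. This term turns out to have size about $d$ on the Bell state and to be bounded on the orthogonal complement.

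That estimate is proved in \S\ref{sec:free}, for a limiting channel in which the matrices are replaced by functions on a free group. It leads to a sharp entropy inequality for all tensor powers. The passage to tensor powers uses the multiplicativity of norms for maps with non-negative coefficients, an idea of King, Nathanson and Ruskai \cite{KNR}.

It is shown in \S\ref{sec:large} that large random matrices produce no outputs beyond those of the limiting channel. This is a statement of strong convergence. Such statements are known for one tensor factor \cite{CM}, for several factors all carrying the same word in the unitaries \cite{BC,MdlS}, and for independent matrices on different factors \cite{BeCa,CGVvH}. What is needed here is different words in the same unitaries on $2r$ factors. For two factors a statement of this kind was conjectured by Hayes, Jekel and Kunnawalkam Elayavalli \cite{HJK}. A proof for all $r$ is included as a tool. It takes an asymptotic expansion from the polynomial method of \cite{CGTvH}, but avoids any analysis of the coefficients. Instead the functions of the unitaries are truncated by a Casimir operator, in the way that the fuzzy sphere of \cite{Barrett} truncates the fields on a sphere. The two parts are combined in \S\ref{sec:final}.

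Some limitations should be noted. The limit $N\to\infty$ is taken with $r$ fixed, so the regularised entropy at a fixed $N$ is not determined, and nothing is claimed about \eqref{eq:conj} for arbitrary channels or for the random isometry model. The threshold for $d$ is independent of $r$, but it is very large and has not been optimised.

\section{Conjugate channels}\label{sec:conj}

Inner products are linear in the second argument and logarithms are natural. The entropy of a density matrix is $S(\rho)=-\Tr\rho\log\rho$. The normalised trace on $M(N,\C)$ is $\tr=N^{-1}\Tr$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

\subsection{Left and right actions}

Let $U=(U_1,\ldots,U_d)$ be independent Haar-distributed elements of $\U(N)$, with $d\ge2$. The two channels are
\begin{equation}
\Phi_N(\rho)=\frac1d\sum_iU_i\rho U_i^*,\qquad
\overline\Phi_N(\rho)=\frac1d\sum_i\overline U_i\rho\,\overline U_i^{\,*}.
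\end{equation}
Identify $\C^N\otimes\C^N$ with $M(N,\C)$ by $u\otimes v\mapsto uv^T$, and put $Jm=m^*$. Then
\begin{equation}
(a\otimes\overline b)\,m=amb^*=aJbJ^{-1}m.
\end{equation}
So the input space of $\Phi_N\otimes\overline\Phi_N$ is a type $(0,0)$ matrix geometry in the terminology of \cite{Barrett}, and $\overline\Phi_N$ uses the right action. The Bell state $\Omega$ is the identity matrix divided by $\sqrt N$.

The input space for $r$ pairs is $\HH_N=(\C^N)^{\otimes2r}$. The factors are called legs, and are ordered so that $\Phi_N$ acts on the first $r$ and $\overline\Phi_N$ on the last $r$. For a permutation $\sigma$ of $1,\ldots,r$, let $\Omega_\sigma$ be the product of Bell states on the pairs of legs $(a,r+\sigma(a))$. Since entropy is concave, the minimum output entropy is attained on a unit vector.

\begin{theorem}\label{thm:main}
Let $\log d\ge105$ and $r\ge1$. Almost surely, the following hold as $N\to\infty$.
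\begin{enumerate}
\item $\Smin\bigl((\Phi_N\otimes\overline\Phi_N)^{\otimes r}\bigr)\to rh_d$.
\item For every sequence of unit vectors $\xi_N\in\HH_N$ whose output entropies tend to $rh_d$, one has $\max_\sigma|\langle\Omega_\sigma,\xi_N\rangle|\to1$.
\end{enumerate}
\end{theorem}

\subsection{The Frobenius form}

The complex-linear version of the canonical Frobenius form of \cite{Barrett} on $M(n,\C)$ is $\phi(a)=n\Tr a$. Let $E_\alpha$, $\alpha=1,\ldots,n^2$, be Hermitian matrices with $\phi(E_\alpha E_\beta)=\delta_{\alpha\beta}$. In terms of matrix units, the inverse of the form is
\begin{equation}\label{eq:B}
\sum_\alpha E_\alpha\otimes E_\alpha=\frac1n\sum_{a,b}e_{ab}\otimes e_{ba}.
\end{equation}
It follows that $\sum_\alpha E_\alpha aE_\alpha=(n^{-1}\Tr a)1$, and in particular
\begin{equation}\label{eq:special}
\sum_\alpha E_\alpha^2=1.
\end{equation}
Applying this average to the first or the second factor of $M(n,\C)\otimes M(n,\C)$ gives two commuting orthogonal projections $\pi$ and $\pi'$. Every element $K$ therefore has an orthogonal decomposition
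\begin{equation}\label{eq:split}
K=\pi\pi'K+(1-\pi)\pi'K+\pi(1-\pi')K+(1-\pi)(1-\pi')K.
\end{equation}
For a Dirac operator the first-order condition makes the last term vanish, which is the main step in \cite[Lemma 3]{Barrett}. Here \eqref{eq:split} is used with $n=d$ in \S\ref{sec:free}, and \eqref{eq:special} with $n=N$ in \S\ref{sec:large}.

\subsection{Gram matrices}

Let $F$ be the free group on $g_1,\ldots,g_d$, with identity $e$. Substituting $U_i$ for $g_i$ in a word $w$ gives a unitary $w(U)$. The group $F^{2r}$ acts in $\HH_N$ by
\begin{equation}
R_N(w_1,\ldots,w_{2r})=w_1(U)\otimes\cdots\otimes w_r(U)\otimes\overline{w_{r+1}(U)}\otimes\cdots\otimes\overline{w_{2r}(U)}.
\end{equation}
For a multi-index $I=(i_1,\ldots,i_{2r})$ put $g_I=(g_{i_1},\ldots,g_{i_{2r}})$.

\begin{definition}
Let $R$ be a unitary representation of $F^{2r}$. The output of a unit vector $\xi$ is the density matrix of size $d^{2r}$ with entries
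\begin{equation}
\rho_R(\xi)_{IK}=d^{-2r}\langle R(g_I)\xi,R(g_K)\xi\rangle.
\end{equation}
\end{definition}

This is $M^*M$, where $M$ is the operator with columns $d^{-r}R(g_I)\xi$. For $R=R_N$, the state produced by the channel is $MM^*$, which has the same entropy. Since $M$ is linear in $\xi$ and $\|M\|_2=\|\xi\|$,
\begin{equation}\label{eq:lip}
\|\rho_R(\xi)-\rho_R(\eta)\|_1\le2\|\xi-\eta\|.
\end{equation}
A Hermitian matrix $A$ of size $d^{2r}$ determines a self-adjoint element $x_A$ of the group algebra, with
\begin{equation}\label{eq:xA}
x_A=d^{-2r}\sum_{I,K}A_{KI}\,g_I^{-1}g_K,\qquad \Tr A\rho_R(\xi)=\langle\xi,R(x_A)\xi\rangle.
\end{equation}

\section{The free channel}\label{sec:free}

The limiting model for one pair is $\HH=\ell^2(F)$ with the action
\begin{equation}\label{eq:leftright}
(u,v)\,\delta_w=\delta_{uwv^{-1}}
\end{equation}
of $F\times F$. The vector $\delta=\delta_e$ plays the part of the Bell state. Write $\HH=\HH_0\oplus\HH_1$, with $\HH_0=\C\delta$. It is assumed throughout this section that $\log d\ge105$, and vectors are taken to have finite support unless otherwise stated.

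\subsection{The left-right decomposition}

Define a sesquilinear map with values in $M(d,\C)\otimes M(d,\C)$ by
\begin{equation}
G(\xi,\eta)_{ij,kl}=\langle(g_i,g_j)\xi,(g_k,g_l)\eta\rangle,
\end{equation}
the indices $i,k$ belonging to the first factor. The output of $\xi\in\HH^{\otimes r}$ is then $\rho(\xi)=d^{-2r}G^{\otimes r}(\xi,\xi)$. The decomposition \eqref{eq:split} reads
\begin{equation}\label{eq:Gsplit}
G(\xi,\eta)=\langle\xi,\eta\rangle1+L\otimes1+1\otimes L'+Z.
\end{equation}
The matrices $L$ and $L'$ vanish on the diagonal, and off the diagonal
\begin{equation}
L_{ik}=\langle\xi,(g_i^{-1}g_k,e)\eta\rangle,\qquad L'_{jl}=\langle\xi,(e,g_j^{-1}g_l)\eta\rangle.
\end{equation}
The last term $Z=Z(\xi,\eta)$ consists of the entries of $G$ with both $i\ne k$ and $j\ne l$.

Let $P$ be the projector onto $\sum_ie_i\otimes e_i$, and let $\Delta\ge P$ be the projector onto the span of the vectors $e_i\otimes e_i$. Then
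\begin{equation}\label{eq:bell}
G(\delta,\delta)=dP+1-\Delta.
\end{equation}
The non-zero eigenvalues are $d$, once, and $1$, with multiplicity $d^2-d$. Hence $S(\rho(\delta))=h_d$. In this case $Z=dP-\Delta$ has norm close to $d$. Away from $\delta$ the situation is quite different.

\begin{lemma}\label{lem:bounds}
For unit vectors $\xi,\eta\in\HH_1$,
\begin{gather}
\|L\|_2\le3,\qquad\|L'\|_2\le3,\qquad\|Z\|_2\le9,\label{eq:LZ}\\
\|G(\delta,\eta)\|_2=\|G(\eta,\delta)\|_2\le\sqrt{3d}.\label{eq:cross}
\end{gather}
\end{lemma}

\begin{proof}
Haagerup's inequality \cite[Lemma 1.4]{Haagerup} states that convolution by a function $c$ supported on words of length two has operator norm at most $3\|c\|_2$. By duality this gives the bounds for $L$ and $L'$.

The bound for $Z$ is a two-sided version of Haagerup's argument. Let $u=g_i^{-1}g_k$ and $v=g_j^{-1}g_l$ be non-trivial, and suppose that neither $w$ nor $w'=uwv^{-1}$ is $e$. Cancel as much as possible of $u$ against $w$, and then as much as possible of $v^{-1}$ against what remains of $w$. This gives
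\begin{equation}
u=u_1u_2,\quad v=v_1v_2,\quad w=u_2^{-1}mv_2,\quad w'=u_1mv_1^{-1},
\end{equation}
the first three products being reduced. Let $p,q\in\{0,1,2\}$ be the lengths of $u_2$ and $v_2$.

The fourth product is also reduced. This is clear if $m\ne e$. If $m=e$, a cancellation requires $u_1$ and $v_1$ to end in the same letter. The signs of the exponents then force $p=q=0$ or $p=q=1$. In the first case $w=e$ and in the second $w'=e$, and both have been excluded.

Now let $c(u,v)$ be any coefficients. Then $|\sum c(u,v)\langle\xi,(u,v)\eta\rangle|$ is at most
\begin{equation}
\sum_{p,q}\sum_m\sum_{u_1,u_2,v_1,v_2}|c(u_1u_2,v_1v_2)|\,|\xi(u_1mv_1^{-1})|\,|\eta(u_2^{-1}mv_2)|,
\end{equation}
with all products reduced. For fixed $p,q,m$, the Cauchy--Schwarz inequality bounds the inner sum by
\begin{equation}
\|c\|_2\Bigl(\sum_{u_1,v_1}|\xi(u_1mv_1^{-1})|^2\Bigr)^{1/2}\Bigl(\sum_{u_2,v_2}|\eta(u_2^{-1}mv_2)|^2\Bigr)^{1/2}.
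\end{equation}
Once $p$ and $q$ are fixed, each of these reduced words determines its three factors. A second use of Cauchy--Schwarz therefore bounds the sum over $m$ by $\|c\|_2$. There are nine pairs $(p,q)$, so $\|Z\|_2\le9$.

Finally, $G(\delta,\eta)_{ij,kl}=\eta(g_k^{-1}g_ig_j^{-1}g_l)$ and $\eta(e)=0$. A word of length four arises from at most one choice of the indices. A word of length two requires $k=i$, $i=j$ or $j=l$, and arises at most $d$ times in each case. Together with $G(\eta,\delta)=G(\delta,\eta)^*$, this proves \eqref{eq:cross}.
\end{proof}

The component along $P$ will be needed separately. From \eqref{eq:Gsplit},
\begin{equation}\label{eq:PG}
\Tr PG(\xi,\eta)=\langle\xi,\eta\rangle+\Tr PZ=\langle\xi,Y\eta\rangle,\qquad
Y=\frac1d\sum_{i,k}(g_i^{-1}g_k,g_i^{-1}g_k).
\end{equation}
The self-adjoint operator $Y$ satisfies $Y\delta=d\,\delta$, so it preserves $\HH_1$. By \eqref{eq:LZ} its norm on $\HH_1$ is at most $10$.

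\subsection{Stable norms}

The norm of a sesquilinear map $T$ between inner product spaces is the supremum of $\|T(\xi,\eta)\|$ over unit vectors. Matrices are given the Hilbert--Schmidt norm for this purpose. The norm is not multiplicative under tensor products, so a stronger one is used.

\begin{definition}
The stable norm $\|T\|_s$ is the supremum of $\|T\otimes T'\|$ over all sesquilinear maps $T'$ with $\|T'\|\le1$.
\end{definition}

This obeys the triangle inequality and $\|T^{\otimes r}\|\le\|T\|_s^r$. If $A$ is a linear map defined on the target space, then $\|AT\|_s\le\|A\|\,\|T\|_s$. The following is a form of the argument in \cite{KNR}.

\begin{lemma}\label{lem:positive}
If $T$ has non-negative coefficients in some orthonormal bases, then $\|T\|_s=\|T\|$.
\end{lemma}

\begin{proof}
Write $T(e_a,e_b)=\sum_cT_{abc}e_c$, and let $\xi=\sum e_a\otimes\xi_a$ and $\eta=\sum e_b\otimes\eta_b$. The coefficient of $e_c$ in $(T\otimes T')(\xi,\eta)$ has norm at most $\sum_{a,b}T_{abc}\|\xi_a\|\|\eta_b\|$. This is the coefficient of $e_c$ in $T(\sum\|\xi_a\|e_a,\sum\|\eta_b\|e_b)$.
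\end{proof}

In the bases given by group elements and matrix units, $G$ and each term of \eqref{eq:Gsplit} have coefficients $0$ or $1$. So the bounds of lemma \ref{lem:bounds} hold for the stable norms. In the same way, on $\HH_1\times\HH_1$,
\begin{equation}\label{eq:offdiag}
\|L\otimes1+1\otimes L'+Z\|_s\le\sqrt{18d+81}\le\sqrt{19d}.
\end{equation}

The outputs will be compared with a matrix $W$ that agrees with \eqref{eq:bell} on its support but is invertible. Define
\begin{equation}
W=1+(d-1)P,\qquad T(\xi,\eta)=d^{-1}W^{-1/2}G(\xi,\eta).
\end{equation}
Let $\varepsilon=51/d$, and let $\Lambda$ be the operator equal to $1$ on $\HH_0$ and to $\sqrt{1-\varepsilon}$ on $\HH_1$.

\begin{lemma}\label{lem:contraction}
The map $(\xi,\eta)\mapsto T(\Lambda\xi,\Lambda\eta)$ has stable norm at most $1$.
\end{lemma}

\begin{proof}
The matrix $T_0=T(\delta,\delta)=d^{-1}(\sqrt d\,P+1-\Delta)$ is a unit vector for the Hilbert--Schmidt norm. The component of $T$ along it is
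\begin{equation}\label{eq:component}
\langle T_0,T(\xi,\eta)\rangle=d^{-2}\Tr\bigl((P+1-\Delta)G\bigr)
=d^{-2}\bigl((d^2-d+1)\langle\xi,\eta\rangle+\Tr PZ\bigr).
\end{equation}

On $\HH_0\times\HH_1$ and $\HH_1\times\HH_0$ this component is zero, by \eqref{eq:PG}. Since $\|W^{-1/2}\|=1$, the stable norm of $T$ on each of these is at most $\sqrt{3/d}$.

On $\HH_1\times\HH_1$ the component \eqref{eq:component} has stable norm at most $(d^2-d+10)/d^2\le1$. To bound the component orthogonal to $T_0$, note that
\begin{equation}
\|d^{-1}W^{-1/2}-T_0\|_2^2=d^{-2}\bigl\|\Delta-P-(d^{1/2}-d^{-1/2})P\bigr\|_2^2\le2/d.
\end{equation}
With \eqref{eq:Gsplit} and \eqref{eq:offdiag}, this shows that the orthogonal component has stable norm at most $(\sqrt2+\sqrt{19})/\sqrt d\le6/\sqrt d$.

Now tensor with any $T'$ of norm at most $1$, and take unit vectors as the two arguments. Let $x_0,x_1$ and $y_0,y_1$ be the norms of their parts with first factor in $\HH_0$ and $\HH_1$. After applying $\Lambda$, the components of the result along $T_0$ and orthogonal to $T_0$ have norms at most
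\begin{align}
a&=x_0y_0+(1-\varepsilon)x_1y_1,\\
b&=d^{-1/2}\bigl(\sqrt3\,(x_0y_1+x_1y_0)+6x_1y_1\bigr)\le5d^{-1/2}(x_1+y_1).
\end{align}
Thus $b^2\le(50/d)(x_1^2+y_1^2)$, while by Cauchy--Schwarz
\begin{equation}
a^2\le(1-\varepsilon x_1^2)(1-\varepsilon y_1^2)\le1-(\varepsilon-\tfrac12\varepsilon^2)(x_1^2+y_1^2).
\end{equation}
Since $\varepsilon-\frac12\varepsilon^2\ge50/d$, it follows that $a^2+b^2\le1$.
\end{proof}

\subsection{The entropy}

Let $\NN$ be the operator in $\HH^{\otimes r}$ that counts the factors lying in $\HH_1$. Its kernel is spanned by $\delta^{\otimes r}$.

\begin{theorem}\label{thm:free}
For every $r$ and every unit vector $\xi\in\HH^{\otimes r}$, not necessarily of finite support,
\begin{equation}\label{eq:free}
S(\rho(\xi))\ge rh_d+\frac1d\langle\xi,\NN\xi\rangle.
\end{equation}
\end{theorem}

\begin{proof}
By continuity it is enough to treat finite support. Put $\tau=(W/d^2)^{\otimes r}$ and
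\begin{equation}
S(\rho\,\|\,\tau)=\Tr\rho(\log\rho-\log\tau).
\end{equation}
The matrix $\tau$ is positive but does not have trace one, which is immaterial here. If $\rho$ and $\tau$ have eigenvalues $p_a$, $q_b$ and eigenvectors $u_a$, $v_b$, then concavity of the logarithm gives
\begin{equation}\label{eq:jensen}
S(\rho\,\|\,\tau)=\sum_{a,b}p_a|\langle u_a,v_b\rangle|^2\log\frac{p_a}{q_b}\le\log\Tr\rho^2\tau^{-1}.
\end{equation}
For $\rho=\rho(\xi)$ the last trace is $\|T^{\otimes r}(\xi,\xi)\|_2^2$.

Suppose first that $\xi$ lies in the spectral subspace $\NN\le n$. Then $\xi=\Lambda^{\otimes r}\xi'$ with $\|\xi'\|^2\le(1-\varepsilon)^{-n}$. Lemma \ref{lem:contraction} and \eqref{eq:jensen} give
\begin{equation}\label{eq:sharpcut}
S(\rho(\xi)\,\|\,\tau)\le-2n\log(1-\varepsilon)\le103\,n/d.
\end{equation}

For general $\xi$, put $\nu=\langle\xi,\NN\xi\rangle$ and fix $\beta>0$. Let $\xi_s$ be the normalised projection of $\xi^{\otimes s}\in\HH^{\otimes rs}$ onto $\NN\le s(\nu+\beta)$. By the law of large numbers, $\|\xi_s-\xi^{\otimes s}\|\to0$ as $s\to\infty$. By \eqref{eq:lip} the outputs of these two vectors differ by $o(1)$ in trace norm. Fannes' inequality \cite{Fannes} bounds a small difference of entropies by the trace norm of the difference times the logarithm of the dimension, plus $1$. So the entropies differ by $o(s)$. Also $\|\log\tau^{\otimes s}\|\le2rs\log d$. Applying \eqref{eq:sharpcut} to $\xi_s$, with $rs$ in place of $r$, now gives
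\begin{equation}
s\,S(\rho(\xi)\,\|\,\tau)=S(\rho(\xi^{\otimes s})\,\|\,\tau^{\otimes s})\le103\,s(\nu+\beta)/d+o(s).
\end{equation}
Hence $S(\rho(\xi)\,\|\,\tau)\le103\,\nu/d$.

It remains to compute $\Tr\rho\log\tau$. Writing $P_a$ and $Y_a$ for $P$ and $Y$ acting on the $a$-th pair,
\begin{equation}
-\log\tau=2r\log d-\log d\sum_aP_a,\qquad \Tr\rho(\xi)P_a=d^{-2}\langle\xi,Y_a\xi\rangle.
\end{equation}
The properties of $Y$ noted after \eqref{eq:PG} imply $\sum_aY_a\le rd-(d-10)\NN$. Therefore
\begin{equation}
S(\rho(\xi))=-\Tr\rho(\xi)\log\tau-S(\rho(\xi)\,\|\,\tau)
\ge rh_d+\frac\nu d\Bigl(\bigl(1-\tfrac{10}d\bigr)\log d-103\Bigr),
\end{equation}
and the last bracket is at least $1$.
\end{proof}

\section{Large matrices}\label{sec:large}

In this section $d\ge2$ is arbitrary, and a self-adjoint element $x$ of the group algebra of $F^{2r}$ is fixed. The aim is to locate the spectrum of $X=R_N(x)$. Constants may depend on $x$, $d$ and $r$, but not on $N$.

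Two standard facts are used. Firstly, $\E\tr w(U)\to0$ for $w\ne e$ \cite{Voiculescu}. Secondly, a real function on $\U(N)^d$ that is $1$-Lipschitz for the Hilbert--Schmidt metric deviates from its mean by more than $\beta$ with probability at most $2e^{-cN\beta^2}$, for an absolute constant $c>0$ \cite{MM}. The Lipschitz constant of $\tr w(U)$ is $O(N^{-1/2})$. So for fixed $w\ne e$ and $\beta>0$, there is $c'>0$ with
\begin{equation}\label{eq:conc}
\mathrm{Prob}\bigl(|\tr w(U)|>\beta\bigr)=O(e^{-c'N^2}).
\end{equation}

\subsection{Matchings}

A matching $\mu$ is a set of disjoint pairs of legs $(a,b)$ with $a\le r<b$. Let $t$ be the number of unmatched legs. The matching determines a representation $R_\mu$ of $F^{2r}$ in a tensor product of copies of $\ell^2(F)$. There is one copy for each pair, with the action \eqref{eq:leftright}, and one for each unmatched leg, with the left regular action. The product $\delta_\mu$ of the vectors $\delta$ is cyclic.

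The matchings with $t=0$ correspond to permutations $\sigma$. Up to the order of the legs, each $R_\sigma$ is the representation in $\HH^{\otimes r}$ studied in \S\ref{sec:free}. Define
\begin{equation}
\Sigma=\bigcup_\sigma\spec R_\sigma(x).
\end{equation}

\begin{lemma}\label{lem:partial}
For every matching, $\spec R_\mu(x)\subset\Sigma$.
\end{lemma}

\begin{proof}
For $(u,v)\ne(e,e)$, the set of $w$ with $uwv^{-1}=w$ is empty or a coset of a cyclic subgroup. Such a coset has linear growth, so finitely many of them cannot cover $F$. There is thus a sequence $w_n$ for which $\langle\delta_{w_n},(u,v)\delta_{w_n}\rangle$ tends pointwise to the indicator function of $(e,e)$. Complete $\mu$ to a matching $\sigma$ and use these vectors for the new pairs. This exhibits $\langle\delta_\mu,R_\mu(\cdot)\delta_\mu\rangle$ as a limit of vector states of $R_\sigma$. Since $\delta_\mu$ is cyclic, $\|R_\mu(y)\|\le\|R_\sigma(y)\|$ for all $y$ in the group algebra, and the inclusion of spectra follows.
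\end{proof}

The finite counterpart of $\delta_\mu$ is the isometry $V_\mu\colon(\C^N)^{\otimes t}\to\HH_N$ that inserts $\Omega$ on each matched pair. For $w\in F^{2r}$ one has
\begin{equation}\label{eq:state}
N^{-t}\Tr V_\mu^*R_N(w)V_\mu=\prod_{(a,b)\in\mu}\tr\bigl(w_aw_b^{-1}\bigr)(U)\prod_{a\text{ unmatched}}\tr w_a^{\pm1}(U),
\end{equation}
with the minus sign for $a>r$. By \eqref{eq:conc}, this is within any fixed distance of $\langle\delta_\mu,R_\mu(w)\delta_\mu\rangle$, apart from an event of probability $O(e^{-cN^2})$.

For a compact set $\KK$ of real numbers, let $n_N(\KK)$ be the expected number of eigenvalues of $X$ in $\KK$, counted with multiplicity.

\begin{theorem}\label{thm:strong}
If $\KK$ is disjoint from $\Sigma$, then $n_N(\KK)=O(N^{-j})$ for every $j$.
\end{theorem}

The proof occupies the rest of the section. The element $x$ is scaled so that the absolute values of its coefficients sum to at most $1$. All the spectra then lie in $[-1,1]$.

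\subsection{The expansion in powers of $1/N$}

The first ingredient is obtained by the polynomial method \cite{CGTvH,CGVvH,MdlS}; see \cite{CN} for related expansions. Only the existence of the expansion matters, so crude estimates suffice.

\begin{lemma}\label{lem:expansion}
For each smooth function $f$ there are numbers $a_0,a_1,\ldots$ such that, for every $j$,
\begin{equation}
N^{-2r}\,\E\Tr f(X)=\sum_{i<j}a_iN^{-i}+O(N^{-j}).
\end{equation}
\end{lemma}

\begin{proof}
First let $f$ be the Chebyshev polynomial of degree $q\ge1$, and call the left-hand side $\psi_N$. Then $|\psi_N|\le1$. It is a linear combination of terms $N^{-2r}\E\prod_a\Tr w_a(U)$, in which the words have total length at most some integer $\ell\ge1$ proportional to $q$.

By the Weingarten formula \cite{CS}, for $N\ge\ell$ the expectation of such a product is a linear combination, with constant coefficients, of terms $N^k/\prod_s(N+c_s)$. Here $k\ge0$, there are at most $\ell$ factors, and the $c_s$ are integers with $|c_s|\le\ell$. Put
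\begin{equation}
Q(z)=\prod_{c=1}^{\ell}(1-c^2z^2)^{\ell}.
\end{equation}
Then $\psi_N=p(1/N)/Q(1/N)$ for a Laurent polynomial $p$ with no power higher than $n=2\ell^2+\ell+2r$. As $\psi_N$ is bounded, $p$ is a polynomial.

Let $N_0=4n^2$ and consider the interval $I=[0,1/N_0]$, on which $0<Q\le1$. Every point of $I$ is within $N_0^{-2}$ of a point $1/N\in I$, and there $|p|\le1$. Markov's inequality for polynomials gives $\sup_I|p'|\le2n^2N_0\sup_I|p|$. Hence $\sup_I|p|\le1+\frac12\sup_I|p|$, so that $\sup_I|p|\le2$. Repeating Markov's inequality gives $\sup_I|p^{(j)}|\le C_jq^{8j}$.

On the complex disc $|z|\le1/(2\ell^2)$ one has $|\log Q|\le2\ell^4|z|^2\le\frac12$. Cauchy's estimate then bounds the $j$-th derivative of $1/Q$ on $I$ by $C_jq^{2j}$. So $\psi=p/Q$ satisfies $\sup_I|\psi^{(j)}|\le C_jq^{8j}$, and Taylor's theorem gives
\begin{equation}
\Bigl|\psi_N-\sum_{i<j}\frac{\psi^{(i)}(0)}{i!}N^{-i}\Bigr|\le C_jq^{8j}N^{-j}
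\end{equation}
for $N\ge N_0$. After increasing $C_j$ this also holds for $N<N_0$, because then $q^8/N$ is bounded below.

The Chebyshev coefficients of a smooth function decrease faster than any power of $q$. Summing over $q$ completes the proof.
\end{proof}

\subsection{The Casimir cut-off}

An irreducible representation of $\U(N)$ is labelled by integers $\lambda_1\ge\cdots\ge\lambda_N$. Its matrix coefficients are polynomials of degree $|\lambda|=\sum_a|\lambda_a|$ in the matrix entries and their conjugates. The degree of an irreducible representation of $\U(N)^d$ is defined as the sum of the degrees of its factors. For a matrix-valued function $\Pi$ on $\U(N)^d$, let $\Pi_m$ be its $L^2$-projection onto the matrix coefficients of degree at most $m$.

Take the $E_\alpha$ of \eqref{eq:B} with $n=N$, and put $E_0=1$. Let $\partial_{i\alpha}$ be the derivative at $s=0$ along the curve that replaces $U_i$ by $\exp(\sqrt{-1}\,sE_\alpha)U_i$. Define the energy
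\begin{equation}
\mathcal E(\Pi)=\sum_i\E\Bigl(\|\partial_{i0}\Pi\|_2^2+2\sum_{\alpha\ge1}\|\partial_{i\alpha}\Pi\|_2^2\Bigr).
\end{equation}

\begin{lemma}\label{lem:cutoff}
For smooth $\Pi$ and $m\ge1$, $\;\E\|\Pi-\Pi_m\|_2^2\le\mathcal E(\Pi)/m$.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, the operator $-\sum_{\alpha\ge1}\partial_{i\alpha}^2$ is $1/N$ times the usual quadratic Casimir. Its eigenvalue for $\lambda$ is
\begin{equation}
c(\lambda)=\frac1N\Bigl(\sum_a\lambda_a^2+\sum_{a<b}(\lambda_a-\lambda_b)\Bigr).
\end{equation}
The eigenvalue of $-\partial_{i0}^2$ is $z^2$, where $z=\sum_a\lambda_a$ is an integer. Summing the inequality $N|\lambda_a|\le|z|+\sum_b|\lambda_a-\lambda_b|$ over $a$ gives $|\lambda|\le z^2+2c(\lambda)$. The result follows from the Peter--Weyl decomposition.
\end{proof}

From now on $\Pi=f(X)$, with $f$ smooth, $0\le f\le1$, and $f$ supported in a compact set $\KK'$ disjoint from $\Sigma$. Let $\Theta$ be the spectral projector of $X$ for $\KK'$. Although there are $N^2$ directions of differentiation, the energy is controlled by the number of eigenvalues alone.

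\begin{lemma}\label{lem:energy}
There is a constant $C$, depending on $f$, with $\mathcal E(\Pi)\le C\,n_N(\KK')$.
\end{lemma}

\begin{proof}
In an eigenbasis of $X$, the entries of a derivative $\partial\Pi$ are those of $\partial X$ multiplied by divided differences of $f$. These are bounded by $\sup|f'|$, and vanish unless one of the two eigenvalues lies in $\KK'$. As $\partial X$ is Hermitian,
\begin{equation}
\|\partial\Pi\|_2^2\le2\sup|f'|^2\,\|(\partial X)\Theta\|_2^2.
\end{equation}
By the Leibniz rule, $\partial_{i\alpha}X$ is a sum of a fixed number of terms $AE_\alpha B$. In each term $E_\alpha$ or its conjugate acts on one leg, while $A$ and $B$ are independent of $\alpha$ and bounded independently of $N$. According to \eqref{eq:special},
\begin{equation}
\sum_{\alpha\ge1}\|AE_\alpha B\Theta\|_2^2\le\|A\|^2\|B\Theta\|_2^2\le\|A\|^2\|B\|^2\Tr\Theta.
\end{equation}
The same bound holds for $E_0$. Taking the expectation proves the lemma.
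\end{proof}

\subsection{Diagrams}

The function $\Pi$ is equivariant. Conjugating every $U_i$ by $V\in\U(N)$ conjugates $\Pi$ by $V^{\otimes r}\otimes\overline V^{\otimes r}$. The same is true of $\Pi_m$, since the cut-off commutes with this action. This restricts its values to a space whose dimension is bounded independently of $N$.

An operator in $\HH_N$ is a tensor with $4r$ indices, of which $2r$ transform by $V$ and $2r$ by $\overline V$. A \emph{diagram} $D$ is a bijection between these two sets of indices, together with a word $w_s\in F$ for each of the resulting pairs $(a_s,b_s)$. Its value is the tensor
\begin{equation}
D(U)=N^{-r}\prod_{s=1}^{2r}w_s(U)_{a_sb_s},
\end{equation}
which has $\|D(U)\|_2=1$. Let $\mathcal D_m$ be the finite set of diagrams whose words have length at most $m$.

Each homogeneous part of $\Pi_m$ is obtained by contracting a constant tensor with copies of the $U_i$ and $U_i^{-1}$. By averaging over $V$, the constant tensor can be taken to be invariant. The first fundamental theorem of invariant theory (see \cite{Procesi}) expresses it as a linear combination of products of Kronecker deltas. Each such product yields a diagram multiplied by a scalar, the closed loops giving traces. Therefore
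\begin{equation}\label{eq:span}
\Pi_m(U)\in\operatorname{span}\{D(U)\colon D\in\mathcal D_m\}\quad\text{for every }U.
\end{equation}

\begin{lemma}\label{lem:low}
For each $m$ and $\beta>0$ there is $c>0$ such that
\begin{equation}
\E\|\Pi_m\|_2^2\le\beta\,n_N(\KK')+O(e^{-cN^2}).
\end{equation}
\end{lemma}

\begin{proof}
The inner product of two diagrams is $N^{-2r}$ times a product of traces of unitaries, one for each cycle formed by the two bijections. If the bijections differ there are fewer than $2r$ cycles, so the inner product has modulus at most $1/N$. If they agree, it is $\prod_s\tr(w_s^{-1}w_s')(U)$. By \eqref{eq:conc}, the Gram matrix of $\mathcal D_m$ is therefore at least $\frac12$, outside an event of probability $O(e^{-cN^2})$.

In a diagram, the pairs that join two row indices form a matching $\mu$. An equal number of pairs join two column indices, and the remaining $t$ pairs join a row index to a column index. Consequently
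\begin{equation}
D(U)=N^{-t/2}AB^*,\qquad A=R_N(w)V_\mu,
\end{equation}
where $w\in F^{2r}$ depends only on the diagram and $B\colon(\C^N)^{\otimes t}\to\HH_N$ is an isometry. Since $\Pi\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:overlap}
|\langle D(U),\Pi\rangle|^2\le N^{-t}\Tr(A^*\Pi A)\Tr(B^*\Pi B)\le N^{-t}\Tr(A^*\Pi A)\,\Tr\Theta.
\end{equation}

Put $\gamma=\beta/(2|\mathcal D_m|)$, and choose a real polynomial $p$ within $\gamma/3$ of $f$ on $[-1,1]$. By lemma \ref{lem:partial}, $f(R_\mu(x))=0$, so $\|p(R_\mu(x))\|\le\gamma/3$. Apply \eqref{eq:state} to the finitely many terms of $w^{-1}p(x)w$. This shows that $|N^{-t}\Tr A^*p(X)A|\le2\gamma/3$, and hence $N^{-t}\Tr A^*\Pi A\le\gamma$, outside an event of probability $O(e^{-cN^2})$.

Let $\Pi^\circ(U)$ be the orthogonal projection of $\Pi(U)$ onto the span in \eqref{eq:span}. Outside the exceptional events,
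\begin{equation}
\|\Pi^\circ\|_2^2\le2\sum_{D\in\mathcal D_m}|\langle D(U),\Pi\rangle|^2\le\beta\Tr\Theta,
\end{equation}
and on them $\|\Pi^\circ\|_2^2\le N^{2r}$. Finally, \eqref{eq:span} implies
\begin{equation}
\E\|\Pi_m\|_2^2=\E\langle\Pi_m,\Pi\rangle=\E\langle\Pi_m,\Pi^\circ\rangle,
\end{equation}
so that $\E\|\Pi_m\|_2^2\le\E\|\Pi^\circ\|_2^2$. Decreasing $c$ absorbs the factor $N^{2r}$.
\end{proof}

\subsection{Counting eigenvalues}

\begin{proof}[Proof of theorem \ref{thm:strong}]
It is shown by induction on $j$ that $n_N(\KK)=O(N^{2r-j})$ for all compact $\KK$ disjoint from $\Sigma$. The case $j=0$ holds because $\dim\HH_N=N^{2r}$.

Assume the statement for $j$. Given $\KK$, choose $f$ and $\KK'$ as above with $f=1$ on $\KK$. Lemmas \ref{lem:cutoff}, \ref{lem:energy} and \ref{lem:low} give
\begin{equation}
n_N(\KK)\le\E\Tr f(X)^2=\E\|\Pi\|_2^2\le\Bigl(\frac Cm+\beta\Bigr)n_N(\KK')+O(e^{-cN^2}).
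\end{equation}
Here $m$ and $\beta$ are arbitrary and $C$ does not depend on them. The induction hypothesis for $\KK'$ thus shows that $\E\Tr f(X)^2=o(N^{2r-j})$. But by lemma \ref{lem:expansion}, applied to $f^2$, this quantity has an expansion in integer powers of $N$. It is therefore $O(N^{2r-j-1})$, and so is $n_N(\KK)$.
\end{proof}

\section{The minimum output entropy}\label{sec:final}

This section proves theorem \ref{thm:main} and gives two consequences. It is assumed again that $\log d\ge105$, and $\rho_N$, $\rho_\sigma$ denote the outputs for $R_N$, $R_\sigma$.

\paragraph{The limit.}
The outputs are compared through their support functions, as in \cite{CFNsets}. Let $\mathcal C$ be the closed convex hull of all the $\rho_\sigma(\xi)$. By \eqref{eq:xA},
\begin{equation}
\max_{\rho\in\mathcal C}\Tr A\rho=\max_\sigma\,\max\spec R_\sigma(x_A).
\end{equation}
Theorem \ref{thm:strong} and the Borel--Cantelli lemma imply that, almost surely,
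\begin{equation}\label{eq:support}
\limsup_{N\to\infty}\,\max_{\|\xi\|=1}\Tr A\rho_N(\xi)\le\max_{\rho\in\mathcal C}\Tr A\rho
\end{equation}
for a countable dense set of Hermitian $A$. Both sides are $1$-Lipschitz in $A$, so this holds for all $A$ at once. Hence every limit point of every sequence $\rho_N(\xi_N)$ lies in $\mathcal C$.

By theorem \ref{thm:free} and concavity, the entropy is at least $rh_d$ on $\mathcal C$. The outputs have a fixed size, so their entropy is continuous, and the lower limit of the minimum output entropy is at least $rh_d$. On the other hand, \eqref{eq:state} shows that $\rho_N(\Omega_\sigma)\to\rho_\sigma(\delta_\sigma)$ almost surely, and this state has entropy $rh_d$. This proves the first part of theorem \ref{thm:main}.

\paragraph{The optimal inputs.}
Suppose the output entropies of $\xi_N$ tend to $rh_d$. Take any subsequence along which $\rho_N(\xi_N)$ converges, with limit $\rho$. Then $\rho$ minimises the entropy on $\mathcal C$, so by strict concavity it is an extreme point. It is therefore a limit of outputs $\rho_\sigma(\eta_n)$ for a single $\sigma$. The last term of \eqref{eq:free} forces $\eta_n\to\delta_\sigma$, after adjusting phases. Thus $\rho=\rho_\sigma(\delta_\sigma)$.

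The matrices $V_k=U_1^*U_k$, $k=2,\ldots,d$, are independent and Haar-distributed. Consider
\begin{equation}
M_N=\frac1{2d-2}\sum_{k=2}^d\bigl(V_k\otimes\overline V_k+V_k^*\otimes\overline V_k^{\,*}\bigr),
\end{equation}
acting on one pair of legs of $\sigma$. Its expectation value in $\xi_N$ is a linear combination of entries of $\rho_N(\xi_N)$. Since $(u,u)\delta=\delta$, this expectation value tends to $1$ along the subsequence.

The operator $M_N$ fixes $\Omega$. Its norm on the orthogonal complement of $\Omega$ converges in probability to $\sqrt{2d-3}/(d-1)<1$ \cite{HastingsExp,BC}, and almost surely by the concentration inequality quoted in \S\ref{sec:large}. So the part of $\xi_N$ orthogonal to $\Omega$ on this pair of legs tends to zero. The same holds for each pair, whence $|\langle\Omega_\sigma,\xi_N\rangle|\to1$ along the subsequence. Every subsequence contains one of this kind, and the proof of theorem \ref{thm:main} is complete.

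\paragraph{Unequal weights.}
In \cite{Hastings} the unitaries are applied with random probabilities $p_i$, which tend to $1/d$ as $N\to\infty$. This multiplies the output on both sides by a diagonal matrix that tends to the identity and does not depend on the input. Theorem \ref{thm:main} therefore holds for that model as well.

\paragraph{Classical communication.}
Let $\Psi_N$ be the standard covariant extension \cite{Shor} of the channel complementary to $\Phi_N$. Its output has dimension $d$, and a classical input selects one of the $d^2$ Weyl unitaries to be applied to it. Choosing these uniformly makes the average output maximally mixed without changing the entropy of any individual output. The Holevo information of $r$ conjugate pairs is thus $2r\log d$ minus the minimum output entropy, and almost surely
\begin{equation}
\chi\bigl((\Psi_N\otimes\overline\Psi_N)^{\otimes r}\bigr)\to r\,\frac{\log d}{d}.
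\end{equation}
Unentangled inputs give $O(1/d)$ for each pair \cite{Hastings,Collins}. Entangling the inputs two at a time raises this to $(\log d)/d$, and in the limit of large matrices no block of fixed length does better.

\end{document}
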